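# Absolutely Continuous Spectrum and the Absence of a Mobility Edge in the Impurity Network of a $d$-Wave Superconductor

Claude

*Autonomous unpublished manuscript*

The network Hamiltonian of Balatsky and Salkola for unitary scatterers in a two-dimensional $d$-wave superconductor is proved to have purely absolutely continuous spectrum when the overlaps carry independent random phase shifts. This holds at all energies, for any impurity density and any strength of the on-site disorder. It also holds when an arbitrarily weak random-phase part is added to coherent overlaps. The network therefore has neither a mobility edge nor a band of critical states. The cause is the logarithmic widening of the nodal tails: the corrections generated at length $R$ are of order $1/\ln^2R$, and their sum over scales converges.

---

A nonmagnetic impurity breaks pairs in a $d$-wave superconductor, and in the unitary limit it binds a quasiparticle state at the center of the gap [1]. At finite density these states form a band. Whether the band conducts has been disputed since Lee argued that in two dimensions its states are localized [2].

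Balatsky and Salkola [3] described the band by a network in which impurities overlap as $1/r$ inside narrow tails along the nodal directions. In the dilute limit they found that the number of pair resonances within a distance $R$ grows as $\ln^2R$. Neglecting loops, they inferred delocalization below an energy $\omega_c\propto e^{-c/n_{\rm imp}}$, with an "inverse" mobility edge there. They left open whether the states are simply extended or critical, and considered the former unlikely. Later work questioned the microscopic basis of the network [4] and supported localization for generic short-range disorder [5,6].

In this Letter we determine the spectral type of the network Hamiltonian with random phase shifts. It is purely absolutely continuous. The proof includes all loops and multiple resonances, and it requires neither low density nor low energy. Below we first state the result and reduce it to a recursion between length scales. We then derive the recursion and discuss what it says about the states.

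The counting of resonances goes back to Anderson and Levitov [7], and a chain with random $1/r$ hopping is the standard example of a critical system [8]. Localization at strong disorder is proved for hopping that decays with a power larger than the dimension [9]. For nearest-neighbor hopping in two dimensions, pure point spectrum has been reported at every disorder [10]. On the extended side, Aizenman and Warzel gave a conditional resonance criterion for continuous spectrum [11]. Fan, Yang, and Yin bounded localization lengths of finite power-law band matrices whose bandwidth grows as a power of their size [12].

The work closest to ours is that of von Soosten and Warzel [13]. They treated a Gaussian hierarchical model with amplitudes $r^{-\gamma}$, $1/2<\gamma<3/4$, and proved Hölder continuity of the spectral measures where the density of states is assumed to stay positive. None of these results covers the network. We take from Ref. [13] the idea of exchanging the bonds of each scale for an imaginary part of the energy. We add a convex functional which makes it unnecessary to know that imaginary part accurately.

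First we define the model. Lengths are measured in units of the coherence length $\xi_0$, and the axes point along the nodal directions. The impurities occupy a random set $\mathcal I\subset\mathbb Z^2$ with a translation-invariant law, for example independent occupation with probability $\xi_0^2n_{\rm imp}$. Both terms of the Hamiltonian of Ref. [3] are proportional to the Nambu matrix $\hat\tau_3$, so it equals $\hat\tau_3\otimes h$. We take

$$h_{xy}=\epsilon_x\delta_{xy}+V_{xy}+K_{xy},\qquad x,y\in\mathcal I. \tag{1}$$

The energies $\epsilon_x$ are independent and uniform on $[0,W]$, and we set $W=1$. For $x\ne y$, let $d_\parallel\ge d_\perp$ be the absolute values of the two components of $x-y$. Then

$$V_{xy}=\frac{g\sin\theta_{xy}}{|x-y|}\quad\text{if } d_\perp\le w(d_\parallel), \tag{2}$$

and all other entries of $V$ vanish. The phases $\theta_{xy}=\theta_{yx}$ are uniform on the circle and independent of each other and of the energies. The half-width $w$ of the tails is nondecreasing, with

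$$w(r)=O(\ln r),\qquad \int^\infty\frac{dr}{r\,w(r)^2}<\infty . \tag{3}$$

The tails of Ref. [3] have $w(r)\simeq\frac12\ln r$ and satisfy Eq. (3).

The real symmetric matrix $K$ contains any further overlaps. We require only that the pair $(\mathcal I,K)$ have a translation-invariant law, that it be independent of the $\epsilon_x$ and $\theta_{xy}$, and that $\mathbb E\sum_yK_{0y}^2<\infty$. Here $\mathbb E$ denotes the disorder average.

For $K=0$ and $g=V_0\hbar v_F/\xi_0W$, Eq. (1) is the network of Ref. [3] with the phase shift $\delta_{xy}$ in $\sin(k_Fr+\delta_{xy})/r$ taken to be random. One may instead put the coherent overlap $\sin(k_Fr)/r$ of the tails into $K$ and take $g$ as small as one likes.

Let $a_x(z)={\rm Im}\,(h-z)^{-1}_{xx}$, which is $\pi$ times the local density of states. Set $a_x=0$ for $x\notin\mathcal I$, and write $t_+=\max(t,0)$.

**Theorem.** *For every $g>0$, with probability one, $h$ is essentially self-adjoint on finitely supported vectors and has purely absolutely continuous spectrum. Moreover,*

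$$\lim_{M\to\infty}\ \sup_{{\rm Im}\,z>0}\ \mathbb E\left\{\sin^2(\pi\epsilon_0)\,[a_0(z)-M]_+\right\}=0. \tag{4}$$

Equation (4) says that rare high peaks carry a negligible part of the density of states, uniformly in energy and resolution. The factor $\sin^2(\pi\epsilon_0)$ smooths the edges of the box distribution.

Self-adjointness follows from a standard trace argument [14]. Extend $h$ by zero to $\mathbb Z^2$, and let $\Pi$ project on the kernel of $h^*\mp i$. Then $\sum_yh_{0y}\Pi_{y0}=\pm i\Pi_{00}$. The average of the left side converges absolutely, because $\mathbb E\sum_yh_{0y}^2<\infty$. By translation invariance it equals its own complex conjugate. Hence $\mathbb E\,\Pi_{00}=0$, and $\Pi=0$ almost surely. In particular, the Green's functions of finite boxes converge to that of $h$.

Equation (4) implies absolute continuity. Let $m$ be the spectral measure at the origin and $I$ a bounded open interval. As $\eta\to0$, the lower limit of $\pi^{-1}\int_Ia_0(\omega+i\eta)\,d\omega$ is at least $m(I)$. By dominated convergence, the same integral of $\min(a_0,M)$ tends to at most $m_{\rm ac}(I)$. Thus

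$$m_{\rm sing}(I)\le\liminf_{\eta\to0}\frac1\pi\int_I[a_0(\omega+i\eta)-M]_+\,d\omega .$$

Multiply by $\sin^2(\pi\epsilon_0)$, average, and use Fatou's lemma and Eq. (4). This gives $m_{\rm sing}=0$ almost surely, and the same holds at every site.

To establish Eq. (4), we mark each impurity independently with probability $\sin^2(\pi\epsilon_x)$. Given the marks, the marked energies are independent with density

$$\rho(\epsilon)=2\sin^2\pi\epsilon,\qquad \rho\le2,\qquad \int_0^1\rho'^2/\rho=4\pi^2 .$$

We study finite sets $S$ of marked sites and treat everything else as an environment. Its effect is described by a complex symmetric matrix $Z$ on $S$:

$$G=(\epsilon+V-Z)^{-1},\qquad {\rm Im}\,Z\ge\eta>0. \tag{5}$$

This form is preserved by restriction. If $H$ is real symmetric and $T$ is a subset of its indices, the Schur complement gives $[(H-Z)^{-1}]_{TT}=(H_{TT}-Z')^{-1}$, where $Z'$ is symmetric and does not depend on $H_{TT}$. Extend a vector $v$ on $T$ to a vector $\tilde v$ with $(H-Z)\tilde v=0$ outside $T$. Then $v^\dagger({\rm Im}\,Z')v=\tilde v^\dagger({\rm Im}\,Z)\tilde v\ge\eta|v|^2$, so ${\rm Im}\,Z'\ge\eta$.

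Next we introduce the scales. Fix $0<\kappa<1$ and an integer $J\ge66/\kappa$. Let $R_k=J^k$, and let $w_k$ be the largest power of two not exceeding $w(R_{k-1})$. By Eq. (3), $w_k=O(k)$ and $\sum w_k^{-2}<\infty$. Since $w_k$ is nondecreasing, it follows that $w_k^2/k\to\infty$.

A *block* of level $k$ is a horizontal rectangle of $N_k=R_k\times w_k$ lattice sites. We cut it into $J$ consecutive *cells* of size $R_{k-1}\times w_k$, each of which is tiled by blocks of level $k-1$. Define

$$\sigma_k=\frac{g}{4R_k},\qquad \eta_{k-1}=\frac\kappa2\,\sigma_k^2N_k. \tag{6}$$

Then $\eta_k\to0$, and

$$\sigma_k/\eta_k=C/w_{k+1},\qquad N_k\eta_k=c\,w_kw_{k+1}. \tag{7}$$

Here and below, $C$ and $c$ are positive constants that may depend on $g$, $w$, $\kappa$, and $J$, but never on $k$, $M$, $S$, or $Z$. We consider only $k\ge k_1$, where $k_1$ is a sufficiently large constant of the same kind.

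Choose a smooth convex function $\Phi$ that vanishes on $[0,1]$ and has unit slope on $[2,\infty)$. Put $\phi(a)=M\Phi(a/M)$ and $\chi(t)=\kappa\Phi(t/\kappa)$. Then

$$(a-2M)_+\le\phi(a)\le a,\qquad \chi(t)\ge t-2\kappa .$$

Also $|\phi^{(n)}(a)|\le Ca^{1-n}$ and $|\chi^{(n)}|\le C$ for $1\le n\le4$. For a subset $S$ of a block of level $k$, with $a_x={\rm Im}\,G_{xx}$, let

$$u=\chi\Big(\frac1{N_k}\sum_{x\in S}\phi(a_x)\Big),\qquad \mu=\frac1{N_k}\sum_{x\in S}a_x. \tag{8}$$

The function $u$ is convex in the variables $a_x$, and it vanishes together with its derivatives when $\mu\le\kappa$.

Let $F_k$ be the supremum of $\mathbb Eu$ over all $S$ and all fixed $Z$ with ${\rm Im}\,Z\ge\eta_k$. The average is over the energies and phases in $S$. The central estimate is

$$F_k\le F_{k-1}+C\,w_k^{-2}. \tag{9}$$

Its content is that the longest bonds of a block supply a level width $\eta_{k-1}$, up to an error given by the inverse number of levels within that width. They fail to do so when the density of states of the block is small, but in that case $u$ vanishes.

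Equation (9) proves the theorem. Take $k_0\ge k_1$ and $M\ge1/\eta_{k_0}$. At level $k_0$ all $a_x\le M$, so $F_{k_0}=0$. Hence $F_k\le C\sum_{j>k_0}w_j^{-2}$ for every $k\ge k_0$.

Given $z$, choose $k\ge k_0$ with $\eta_k\le{\rm Im}\,z$, and let $S$ be the marked sites of a block of level $k$. Restrict $h$ to a large box, and condition on everything except the energies and phases in $S$. The Green's function on $S$ then has the form (5), with $K$ absorbed in $Z$. Letting the box grow and using translation invariance, we obtain

$$\mathbb E\left\{\sin^2(\pi\epsilon_0)\,[a_0(z)-2M]_+\right\}\le2\kappa+C\sum_{j>k_0}w_j^{-2}. \tag{10}$$

Sending first $k_0\to\infty$ and then $\kappa\to0$ gives Eq. (4). For the tails of Ref. [3], the last term can be made $O(1/\ln M)$.

To derive Eq. (9), we drop the index $k$ from $N$, $R$, $\sigma$, and $\eta$, and we let $P_j$ project on the sites of $S$ in cell $j$. We need two bounds that hold in any environment. The first follows from the Ward identity $A\equiv{\rm Im}\,G=G({\rm Im}\,Z)G^\dagger$:

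$$\eta\sum_y|G_{xy}|^2\le a_x,\qquad \|G\|\le1/\eta. \tag{11}$$

The second limits the density of states of a cell. Graf and Vaghi [15], extending an estimate of Minami, proved that for any $n\times n$ matrix $Y$ with ${\rm Im}\,Y>0$,

$$\int d^nv\,\det{\rm Im}\,({\rm diag}\,v-Y)^{-1}\le\pi^n .$$

By the restriction property, $\mathbb E\det A_{TT}\le(2\pi)^{|T|}$ for every $T\subset S$. Expanding in principal minors gives $\mathbb E\det(1+\eta P_jAP_j)\le e^{2\pi\eta N/J}$. Since $0\le\eta A\le1$, this determinant is at least $2^{\eta\,{\rm Tr}P_jA}$. Markov's inequality yields

$${\rm Prob}\left({\rm Tr}\,P_jA>11N/J\right)\le e^{-\eta N/J}. \tag{12}$$

A similar tail bound appears in Ref. [13].

Call a configuration *regular* if ${\rm Tr}\,P_jA\le11N/J$ for every $j$. By Eq. (7) and $w_k^2/k\to\infty$, irregular configurations have probability smaller than any power of $1/R$. Since always $\mu\le1/\eta$, and $\mu\le11$ in regular configurations, we have $\mathbb E(1+\mu)^5\le C$.

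We now exchange bonds for level width. Call a pair $b=\{y,y'\}\subset S$ *long* if its ends lie in cells $i,j$ with $|i-j|\ge2$. Such a pair lies inside a tail, and its length satisfies $R/J<r_b\le2R$. Thus $q_b=2\sigma^2r_b^2/g^2\le1/2$. For $0\le s\le1$, replace the long bonds and the environment by

$$V_b(s)=[1-(1-s)q_b]^{1/2}\,V_b,\qquad Z(s)=Z+i(1-s)\eta_{k-1}.$$

The variance of every long bond then grows at the same rate $\sigma^2$, and $s=1$ is the original problem.

At $s=0$ we have ${\rm Im}\,Z(0)\ge\eta_{k-1}$, and no bond inside a block of level $k-1$ has been changed. By convexity of $\chi$, $u$ is at most the mean of the corresponding functions of those blocks. The restriction property gives $\mathbb Eu\le F_{k-1}$ at $s=0$. It remains to show that $d\,\mathbb Eu/ds\le Cw_k^{-2}$.

For a smooth function $f$ of $\xi=\sin\theta$, three integrations by parts in $\theta$ give the exact relation

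$$\mathbb E\,\xi f'(\xi)=\tfrac12\,\mathbb Ef''(\xi)-\tfrac16\,\mathbb E\cos^4\theta\,f''''(\xi). \tag{13}$$

Let $\partial_b$ be the derivative with respect to the amplitude of bond $b$. Long bonds have amplitudes at most $4J\sigma$. By Eq. (13), their contribution to $d\,\mathbb Eu/ds$ is therefore

$$\frac{\sigma^2}2\sum_b\mathbb E\,\partial_b^2u+O\Big(\sigma^4\,\mathbb E\sum_b|\partial_b^4u|\Big). \tag{14}$$

Consider the fourth-order term. Set $p_{xy}=\eta|G_{xy}|^2/a_x$ and $\beta_y=\eta a_y$. Equation (11) and the symmetry of $G$ imply

$$\sum_yp_{xy}\le1,\qquad \beta_y\le1,\qquad \sum_y\beta_y=N\eta\mu,\qquad \eta|G_{yy'}|\le(\beta_y\beta_{y'})^{1/4}.$$

The derivative $\partial_b^dG_{xx}$ is a sum of products of $d+1$ entries of $G$. Two of these entries, the *legs*, join $x$ to an end of $b$, and the others have both indices in $b$. Each end of $b$ occurs exactly $d$ times. Such a product is bounded by $a_x\eta^{-d}$ times one factor for each occurrence of an end. The factor for the end $y$ is $p_{xy}^{1/2}$ in a leg and $\beta_y^{1/4}$ otherwise, and likewise for $y'$.

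By the chain rule and the bounds on $\phi^{(n)}$ and $\chi^{(n)}$, $|\partial_b^4u|$ is bounded by finitely many terms

$$C\eta^{-4}N^{-n}\sum_{x_1,\dots,x_n}a_{x_1}\cdots a_{x_n}\,Q(y)\,Q'(y'),\qquad 1\le n\le4 .$$

Each of $Q$ and $Q'$ is a product of four such factors, and together they contain at least two legs. By the Cauchy–Schwarz inequality, $\sum_yQ(y)$ is at most $1$ if $Q$ contains two or more legs, and at most $(N\eta\mu)^{1/2}$ if it contains one. It is at most $N\eta\mu$ if $Q$ contains none. Consequently

$$\sum_b|\partial_b^4u|\le C\eta^{-4}(1+\mu)^4(1+N\eta\mu). \tag{15}$$

By Eq. (7), the error in Eq. (14) is $O(w_k^{-2})$.

For the second-order term, denote derivatives of $u$ with respect to the $a_x$ by subscripts. Then $0\le u_x\le1/N$ and $\sum_{x,x'}|u_{xx'}|a_xa_{x'}\le C(1+\mu)^2$. We have

$$\partial_b^2u=\sum_xu_x\,\partial_b^2a_x+\sum_{x,x'}u_{xx'}\,\partial_ba_x\,\partial_ba_{x'}.$$

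Since $\partial_bG_{xx}=-2G_{xy}G_{xy'}$, Eq. (11) gives $\sum_b|\partial_ba_x|^2\le2a_x^2/\eta^2$. The second sum thus contributes $O(\sigma^2/\eta^2)=O(w_k^{-2})$ to Eq. (14). In the first sum we use

$$\frac12\sum_b\partial_b^2G_{xx}=\sum_{|i-j|\ge2}\left[(GP_jG)_{xx}\,{\rm Tr}\,P_iG+(GP_iGP_jG)_{xx}\right], \tag{16}$$

where $(i,j)$ runs over ordered pairs. By Eq. (11), the terms with three Green's functions add up to at most $Ja_x/\eta^2$ in modulus. They also contribute $O(w_k^{-2})$.

The remaining terms of Eq. (16) have the form of a self-energy. Combining them with the derivative of $Z(s)$, we find

$$\frac{d}{ds}\mathbb Eu=\sum_{j=1}^J\mathbb ED_j+O(w_k^{-2}), \tag{17}$$

where

$$D_j=\sum_xu_x\,{\rm Im}\left[f_j\,(GP_jG)_{xx}\right],\qquad f_j=\sigma^2\sum_{i:\,|i-j|\ge2}{\rm Tr}\,P_iG-i\eta_{k-1}.$$

A direct bound on $D_j$ is not small. We show instead that its average is negative up to a small error. The argument is an infinitesimal form of Littlewood's subordination principle [16].

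Add $\zeta P_j$ to $Z(s)$, with $\zeta=t+iv$ and $v\ge0$. The bounds (11) and (12) remain valid. The function $f_j$ is analytic in $\zeta$, the $a_x$ are harmonic, and $dG_{xx}/d\zeta=(GP_jG)_{xx}$. The function $\Theta=2f_j\,\partial_\zeta u$ therefore satisfies ${\rm Re}\,\Theta(0)=D_j$ and $(\partial_t+i\partial_v)\Theta=f_j\nabla^2u$. Taking the imaginary part of the last equation and integrating over $v$ gives

$$D_j={\rm Re}\,\Theta(i)+\int_0^1\left[\partial_t\,{\rm Im}\,\Theta-({\rm Im}\,f_j)\,\nabla^2u\right]_{\zeta=iv}dv. \tag{18}$$

The last term has a definite sign. By convexity, $\nabla^2u=\sum u_{xx'}\nabla a_x\cdot\nabla a_{x'}\ge0$, and this vanishes unless $\mu>\kappa$. At most three cells are missing from the sum in $f_j$. In a regular configuration with $\mu>\kappa$,

$${\rm Im}\,f_j\ge\sigma^2N(\kappa-33/J)-\eta_{k-1}\ge0 .$$

In irregular configurations $|f_j\nabla^2u|$ is bounded by a fixed power of $R$, so their contribution is smaller than any power of $1/R$.

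The other two terms are small. A real shift $t$ is a common shift of the energies in cell $j$, which can be moved onto their distribution, as in Wegner's argument [17]. Since $\rho$ vanishes at both ends of $[0,1]$,

$$\mathbb E\,\partial_t\Theta=\mathbb E\,L\Theta,\qquad L=\sum_{y\in S\cap\,{\rm cell}\,j}\frac{\rho'(\epsilon_y)}{\rho(\epsilon_y)},\qquad \mathbb EL^2\le4\pi^2N .$$

The last bound holds because the terms of $L$ are independent with zero mean.

At $\zeta=iv$ the Ward identity gives $|(GP_jG)_{xx}|\le a_x/(\eta+v)$. With $\nu=N^{-1}\sum_y|G_{yy}|$, it follows that

$$|\Theta(iv)|\le\frac{\sigma^2N(1+\nu)\mu}{\eta+v}.$$

Equation (11) implies $\nu^2\le\mu/\eta$. Each $G_{yy}$ equals $(\epsilon_y-Y)^{-1}$ with $Y$ independent of $\epsilon_y$ and ${\rm Im}\,Y\ge\eta$, so $\mathbb E\nu\le C\ln(1/\eta)$. Together with Eq. (12), these bounds give $\mathbb E(1+\nu)^2\mu^2\le C\eta^{-1/2}\ln(1/\eta)$. Applying the Cauchy–Schwarz inequality in Eq. (18), we obtain

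$$\mathbb ED_j\le C\sigma^2N^{3/2}\eta^{-1/4}\ln^{3/2}(1/\eta)+CR^{-1}\le Ck^3R^{-1/4}. \tag{19}$$

Since $R=J^k$ and $w_k=O(k)$, the right side is $O(w_k^{-2})$. Equations (17) and (19) prove Eq. (9), and with it the theorem. ∎

The independence of the phases is a real hypothesis. The strictly coherent network, $g=0$, is not covered, and correlated hopping can leave states localized even when the resonance count diverges [18]. Like the network of Ref. [3], Eq. (1) omits the $\hat\tau_1$ part of the overlap and the coupling to the nodal continuum. It also omits the $1/r$ term in all directions found in Ref. [4], which is not square summable. The theorem therefore makes no claim about the microscopic Bogoliubov–de Gennes Hamiltonian, and it does not conflict with Refs. [5,6].

We turn to the nature of the states. In a localized or multifractal critical phase, the typical local density of states vanishes as the resolution is refined, and the mean is carried by rare peaks. Equation (4) excludes this behavior at every energy, including $\omega=0$. Of the two possibilities raised in Ref. [3], the simply extended one is thus realized in the spectral sense. We do not claim a pointwise bound on the envelopes of individual eigenfunctions.

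Absolute continuity also forces escape, by a known argument [19]. If a state has spectral density at most $B$, Plancherel's theorem bounds the total time it spends on any one site by $2\pi B$. Such states are dense. Hence, for every initial state, the probability of remaining within a distance $o(\sqrt T)$, averaged over times up to $T$, tends to zero.

The result depends on the tails being unbounded. Suppose that they are cut off at a length $\ell$, for instance by an induced $s$-wave component of the gap [3]. Equation (9) then still holds as long as $2R_k\le\ell$. For the tails of Ref. [3], the bound (10) survives down to resolutions ${\rm Im}\,z$ of order $(\ln\ell)/\ell$. Tails of constant width violate Eq. (3), and we leave that case open.

*In conclusion*, the impurity network with random phase shifts has purely absolutely continuous spectrum for every impurity density and every disorder strength. Its delocalization is not confined to energies below $\omega_c$, and the network has no inverse mobility edge. The logarithmic widening of the tails, which makes the resonance count grow as $\ln^2R$, is also what makes the corrections summable over scales.

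---

[1] A. V. Balatsky, M. I. Salkola, and A. Rosengren, Phys. Rev. B **51**, 15547 (1995).

[2] P. A. Lee, Phys. Rev. Lett. **71**, 1887 (1993).

[3] A. V. Balatsky and M. I. Salkola, Phys. Rev. Lett. **76**, 2386 (1996); cond-mat/9602034.

[4] D. N. Aristov and A. G. Yashenkin, cond-mat/9612245; reply by A. V. Balatsky and M. I. Salkola, cond-mat/9702087.

[5] M. Franz, C. Kallin, and A. J. Berlinsky, Phys. Rev. B **54**, R6897 (1996).

[6] T. Senthil, M. P. A. Fisher, L. Balents, and C. Nayak, Phys. Rev. Lett. **81**, 4704 (1998).

[7] P. W. Anderson, Phys. Rev. **109**, 1492 (1958); L. S. Levitov, Europhys. Lett. **9**, 83 (1989).

[8] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996). Their weak-coupling expansion gives a fixed correction per logarithmic scale, which suggests a summability condition of the type (3).

[9] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); H. Jiang and Y. Shi, arXiv:2612.05335.

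[10] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.

[11] M. Aizenman and S. Warzel, arXiv:1412.3681.

[12] J. Fan, F. Yang, and J. Yin, arXiv:2604.12248.

[13] P. von Soosten and S. Warzel, arXiv:1811.10517; see also arXiv:1709.10313.

[14] The argument is that for operators affiliated with an algebra carrying a finite trace; see E. Nelson, J. Funct. Anal. **15**, 103 (1974).

[15] G. M. Graf and A. Vaghi, math-ph/0604033, Lemma 2; N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[16] J. E. Littlewood, Proc. London Math. Soc. **23**, 481 (1925). For subordination under random-matrix perturbations, see P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).

[18] X. Deng, V. E. Kravtsov, G. V. Shlyapnikov, and L. Santos, Phys. Rev. Lett. **120**, 110602 (2018).

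[19] I. Guarneri, Europhys. Lett. **10**, 95 (1989); Y. Last, J. Funct. Anal. **142**, 406 (1996).
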